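\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{{\bf Proof: }}

\begin{document}

\title{Obstructions for local tournament, quasi-transitive\\ and transitive orientation completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An obstruction for a hereditary class of oriented graphs is a minimal partially oriented graph with no completion in the class. Hsu and Huang gave a list of obstructions for local tournaments and asked for the obstructions for quasi-transitive and for transitive oriented graphs.

We characterize the obstructions for all three classes. The main step is a classification, valid for arbitrary graphs, of the vertex-minimal graphs in which two given edges lie in one implication class. They are exactly the expansions of six types of cores. For local tournaments our characterization includes infinitely many obstructions missing from the earlier list. For the other two classes it answers the questions of Hsu and Huang, and shows that there are $\Theta(n2^n)$ obstructions with arcs on $n$ vertices.
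\end{abstract}

\section{Introduction}

Several classical graph classes can be defined by the orientations that their members admit. Once some edges are directed in advance, a suitable orientation may cease to exist, and one would like to know the minimal configurations responsible for this.

All graphs here are finite and simple. A {\em partially oriented graph} $X$ consists of an {\em underlying graph} $G$ and directions for some of its edges, which are then called {\em arcs}. A {\em completion} of $X$ is an orientation of $G$ that includes these arcs. We say that $X$ {\em contains} every partially oriented graph that arises from it by deleting vertices and forgetting directions.

An oriented graph is a {\em local tournament} if any two in-neighbours of a vertex are adjacent, and so are any two out-neighbours. It is {\em quasi-transitive} if $u,w$ are adjacent whenever $(u,v),(v,w)$ are arcs, and {\em transitive} if $(u,w)$ is then always an arc. A connected graph has a local tournament orientation exactly when it is a proper circular-arc graph (Skrien \cite{skrien}). The graphs with a transitive orientation are the {\em comparability graphs}, and these are also the graphs with a quasi-transitive orientation (Ghouila-Houri \cite{gh}). The minimal graphs that are not proper circular-arc graphs were listed by Tucker \cite{tucker}, and the minimal non-comparability graphs by Gallai \cite{gallai}. We call them {\em Tucker graphs} and {\em Gallai graphs}.

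For each of the three classes, the existence of a completion can be decided in polynomial time, cf.\ \cite{bhz}. Transitive completions have been studied through modular decomposition \cite{fkt,kkkw} and can be found in linear time \cite{mrs}.

An {\em obstruction} for a class $\cal C$ is a partially oriented graph that has no completion in $\cal C$, although everything properly contained in it has one. For hereditary $\cal C$, having a completion is equivalent to containing no obstruction. Hsu and Huang studied the obstructions for acyclic local tournaments \cite{hha} and for local tournaments \cite{hh}. They showed that a local tournament obstruction with arcs has exactly two, and derived a list from the structure of proper circular-arc graphs. They left the quasi-transitive and transitive cases open.

We treat the three classes together, by classifying the minimal configurations in which one edge forces the direction of another, with no assumption on the underlying graph (Theorem~\ref{links}). This extends \cite[Theorem 1.1]{hh} and also corrects it: the list there misses one obstruction without arcs and infinitely many with arcs (see Section~\ref{conclusion}). Our tools are Gallai's description of implication classes by modules \cite{gallai} and the chains of Chudnovsky, Kim, Oum and Seymour \cite{ckos}, which are analogues of the pin sequences of \cite{bhv}. Brignall, Mandrick and Vatter \cite{bmv} recently applied chains to implication classes. A related minimality problem, for prime graphs with two prescribed vertices, was solved by Cournier and Ille \cite{ci}.

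A {\em ring} is a partially oriented graph whose underlying graph is the complement of a disjoint union of $k\ge3$ paths $P_1,\dots,P_k$ (single vertices allowed), and whose $k$ arcs go from the last vertex of $P_i$ to the first vertex of $P_{i+1}$, with indices modulo $k$. Opposing arcs are defined in Section~\ref{prelim}, and expansions and types I--VI in Section~\ref{cores}. Our result is the following.

\begin{theorem}\label{main}
Let $X$ be a partially oriented graph with underlying graph $G$. Say that $X$ is {\em listed} for a class if it has exactly two arcs, these are opposing for the class, and their vertex sets $e,f$ make $(\overline G,e,f)$ an expansion of a marked triple of one of the types I--VI.
\begin{itemize}
\item[(a)] $X$ is an obstruction for local tournaments if and only if it is a connected Tucker graph, or the graph $Y$ of Proposition~\ref{noarc}, or $X$ is listed for local tournaments and $G$ is a proper circular-arc graph.
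\item[(b)] $X$ is an obstruction for quasi-transitive oriented graphs if and only if it is a Gallai graph, or $X$ is listed for this class and $G$ is a comparability graph.
\item[(c)] $X$ is an obstruction for transitive oriented graphs if and only if it is as in (b) or is a ring.
\end{itemize}
\end{theorem}

\section{Preliminary results}\label{prelim}

By Ghouila-Houri's theorem, the obstructions without arcs for quasi-transitive oriented graphs are the Gallai graphs. Local tournaments need more care, since Skrien's theorem concerns connected graphs.

The {\em tent} consists of a triangle $t_1t_2t_3$ and three independent vertices $s_1,s_2,s_3$, with $s_i$ adjacent to $t_j$ for $j\ne i$. Its complement is the {\em net}. The claw and the net are Tucker graphs, and the disconnected Tucker graphs are $C_k+K_1$ ($k\ge4$) and tent${}+K_1$ \cite{tucker}.

\begin{proposition}\label{noarc}
Let $Y$ be obtained from $C_4$ by adding a vertex $x$ adjacent to two consecutive vertices of the cycle, and a vertex $y$ adjacent only to $x$. The obstructions without arcs for local tournaments are $Y$ and the connected Tucker graphs.
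\end{proposition}
\pf Connected Tucker graphs are obstructions by Skrien's theorem. So is $Y$: it is connected and contains $C_4+K_1$, while deleting a vertex leaves $C_4+K_1$, $P_5$, the house or the bull, all of which have local tournament orientations.

Any other obstruction without arcs is connected, has no induced claw or net, and contains $F+K_1$, where $F$ is the tent or a cycle of length at least four. Take a vertex $y$ at distance two from $F$ and a neighbour $x$ of $y$ with a neighbour in $F$. As there is no claw, the neighbours of $x$ in $F$ form a clique. If $F$ is a cycle, there are two of them, again because there is no claw. We then find $Y$ if $F=C_4$, and a net otherwise.

Let $F$ be the tent. If $x$ is adjacent to no $s_i$, then some $t_j$ is the centre of a claw. So let $x$ be adjacent to $s_1$. If $x$ is adjacent to exactly one of $t_2,t_3$, say $t_2$, then $t_2,x,t_3,s_3$ induce a claw. If it is adjacent to neither, then $s_1,t_2,t_3,x,s_2,s_3$ induce a net. If it is adjacent to both, then $x,t_2,t_3,y,s_2,s_3$ induce a net. \qed

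\medskip
From now on we work mostly in the complement $H$ of the underlying graph $G$. A {\em pair} of $H$ is a set of two non-adjacent vertices, that is, an edge of $G$. A pair $\{x,y\}$ {\em slides} to a pair $\{x,y'\}$ if $yy'$ is an edge of $H$. Two pairs are {\em linked} if a sequence of slides takes one to the other. The classes of this equivalence relation are the {\em implication classes} of $G$.

A {\em triple} $(H,e,f)$ is a graph with two distinct pairs. The vertices of $T=e\cup f$ are its {\em terminals}. It is a {\em minimal link} if $e,f$ are linked in $H$, but not in $H-v$ for any non-terminal $v$. In that case $\overline H$ is connected, since a sequence of slides from $e$ to $f$ uses every vertex.

Slides correspond to induced two-edge paths of $G$. An orientation is a local tournament when all these paths are directed, and quasi-transitive when none is. Thus in a slide, the direction of the first edge forces that of the second. The common vertex keeps its role as tail or head in the quasi-transitive case, and changes it in the local tournament case. Two arcs are {\em opposing} for the class if, along some sequence of slides, one forces the reverse of the other. For local tournaments the next statement is due to Hsu and Huang \cite{hh}.

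\begin{proposition}\label{twoarcs}
Let $\cal C$ be the class of local tournaments or of quasi-transitive oriented graphs, and let $X$ have at least one arc. Then $X$ is an obstruction for $\cal C$ if and only if its underlying graph $G$ has an orientation in $\cal C$, and $X$ has exactly two arcs, which are opposing and whose vertex sets $e,f$ make $(\overline G,e,f)$ a minimal link.
\end{proposition}
\pf Both conditions imply that $G$ has an orientation $D\in\cal C$. Reversing an implication class of $D$ gives another orientation in $\cal C$. So $X$ has no completion if and only if it has two linked arcs of which exactly one belongs to $D$. Such arcs are precisely the opposing ones. The same criterion applies, with the restriction of $D$, to everything contained in $X$, and the statement follows. \qed

\medskip
We write $S+v$ for $S\cup\{v\}$, and identify paths and sequences with their vertex sets. A vertex $v\notin S$ is {\em complete} to $S$ if it is adjacent to all of $S$, and {\em anticomplete} to $S$ if it has no neighbour in $S$. Otherwise it {\em splits} $S$, or is a {\em splitter} of $S$. A {\em module} is a set with no splitter.

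The smallest module $M(S)=M_H(S)$ containing a non-empty set $S$ is obtained by repeatedly adding splitters. Let $C(S)$ be the union of the components that meet $S$. The following facts are immediate.
\begin{itemize}
\item[(M1)] $M(S)$ does not shrink when vertices are added to $S$ or to the graph.
\item[(M2)] If a module contains a vertex $s$ and the first vertex of a walk whose other vertices are not adjacent to $s$, then it contains the walk.
\item[(M3)] $M(S)\subseteq C(S)$, with equality unless some vertex is complete to $M(S)$.
\end{itemize}

\begin{lemma}[Gallai \cite{gallai}]\label{gallai}
Two pairs $e,f$ are linked if and only if $e\subseteq M(f)$ and $f\subseteq M(e)$.
\end{lemma}
\pf Let $S$ be the union of the pairs linked to $e$. The new vertex in a slide splits the old pair, so $S\subseteq M(e)$. A vertex outside $S$ splits none of these pairs and hence does not split $S$. So $S=M(e)$, and it remains to show that distinct classes $\cal A,B$ have distinct unions.

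Suppose the unions are equal, and take $\{v,x\}\in\cal A$ and $\{v,y\}\in\cal B$. Then $\{x,y\}$ is a pair, and by symmetry we may assume it is not in $\cal A$. We claim that for every $\{p,q\}\in\cal A$, both $\{y,p\}$ and $\{y,q\}$ are pairs outside $\cal A$. This holds for $\{v,x\}$. Suppose it holds for $\{p,q\}$, which slides to $\{p,q'\}$. Then $q'$ is neither equal nor adjacent to $y$, since $\{p,y\}\notin\cal A$. Moreover $\{y,q'\}$ slides to $\{y,q\}$, so it is outside $\cal A$. The claim follows, and so no pair of $\cal A$ contains $y$, a contradiction. \qed

\medskip
A {\em chain over} $S$ is a sequence $u_1,\dots,u_t$ ($t\ge1$) of distinct vertices outside $S$ such that $u_1$ splits $S$, and each $u_i$ with $i\ge2$ has $u_{i-1}$ as its only neighbour or as its only non-neighbour in $S\cup\{u_1,\dots,u_{i-1}\}$. We call $u_i$ {\em thin} in the first case and {\em thick} in the second. A {\em tail} is a chain without thick vertices. A {\em hook} is a chain with $t\ge2$ whose only thick vertex is $u_t$. The definition gives:
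\begin{itemize}
\item[(C1)] $S\cup\{u_1,\dots,u_{i-1}\}$ is a module of the graph induced by $S$ and the chain, once $u_i$ is deleted.
\item[(C2)] A chain over $S$ is a chain over every subset of $S$ that $u_1$ splits.
\item[(C3)] Each $u_i$ has a neighbour and a non-neighbour in $S\cup\{u_1,\dots,u_{i-1}\}$.
\end{itemize}

\begin{lemma}[cf.\ \cite{ckos}]\label{chain}
A vertex $v\notin S$ lies in $M(S)$ if and only if it ends a chain over $S$.
\end{lemma}
\pf Chains over $S$ lie in $M(S)$ by (C3). Conversely, put $S_0=S$ and let $S_i$ consist of $S_{i-1}$ and its splitters. Let $u_t=v\in S_t\setminus S_{t-1}$. A vertex $u_i\in S_i\setminus S_{i-1}$ with $i\ge2$ splits $S_{i-1}$ but not $S_{i-2}$. So it splits $S_{i-2}+u_{i-1}$ for some $u_{i-1}\in S_{i-1}\setminus S_{i-2}$. Choosing $u_{t-1},\dots,u_1$ in this way gives a chain. \qed

\section{Cores and their expansions}\label{cores}

\subsection{Reduction to cores}

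A {\em marked triple} is a triple $(K,e,f)$, often denoted by $K$, in which each pair is declared {\em plain}, {\em straight} or {\em bent}. One vertex of each straight pair is chosen as its {\em pivot}. If $e$ and $f$ meet, both must be plain.

Let $e=\{x,y\}$ be a pair that is not plain, where $x$ is the pivot if $e$ is straight, and is either vertex if $e$ is bent. To {\em expand} $e$, replace $x$ by a set $A$ of new vertices so that
\begin{itemize}
\item outside $A+y$, each vertex of $A$ has the neighbours that $x$ had;
\item $A+y$ consists of a pair $e^*$ and a chain over $e^*$ ending in $y$;
\item this chain is a tail if and only if $e$ is straight.
\end{itemize}
An {\em expansion} $(H,e^*,f^*)$ of $K$ is obtained by expanding each pair that is not plain; the order is immaterial. For a plain pair $e$ we put $e^*=e$.

We say that $e$ is {\em reached} if $M(f)$ meets $e$ and, in addition,
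\begin{itemize}
\item if $e$ is plain, then $e\subseteq M(f)$;
\item if $e$ is straight, then its pivot has a neighbour in $M(T)$.
\end{itemize}
The definition for $f$ is symmetric. Each vertex of $M(f)\setminus f$ has a neighbour in $M(f)$, so $e\subseteq M(f)$ implies that $e$ is reached whatever its mark.

The marked triple is {\em good} if both pairs are reached. It is a {\em core} if it is good and $K-v$ is not good for any non-terminal $v$. A set of vertices containing $T$ is {\em good} if it induces a good marked triple. By (M1), the only good set in a core is the whole vertex set.

\begin{lemma}\label{transfer}
An expansion $(H,e^*,f^*)$ of a marked triple $K$ is a minimal link if and only if $K$ is a core.
\end{lemma}
\pf Let $\pi:V(H)\to V(K)$ send each new vertex to the vertex it replaces and fix the others. Put $\hat e=\pi^{-1}(e)$, $\hat f=\pi^{-1}(f)$ and $N=M_H(f^*)$. Then $\hat f\subseteq N$. If $Z\subseteq V(K)$ contains both or neither of the vertices of each expanded pair, then $Z$ is a module if and only if $\pi^{-1}(Z)$ is.

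We claim that $e^*\subseteq N$ if and only if $e$ is reached. If $e$ is plain, the correspondence of modules gives $N=\pi^{-1}(M_K(f))$, which proves the claim. So let $e=\{x,y\}$ be expanded as above. The correspondence shows that $N$ meets $\hat e$ if and only if $M_K(f)$ meets $e$. We may assume that both do.

Suppose $y\notin N$. Then $N\setminus A$ is a proper subset of $N$ containing $f^*$, so it has a splitter, which must lie in $A$. Hence every vertex of $A$ splits it, and $A\subseteq N$. But $y$ splits $A$, a contradiction. Thus $y\in N$.

Fix $c\in f^*$. If $c$ is complete to $A$, then $N$ contains every vertex of $A$ that has a non-neighbour in $N$. Descending from $y$ by (C3), we find that $N$ contains one vertex of $e^*$, and then the other. Also $x$ is adjacent to $\pi(c)\in T$, so $e$ is reached.

Otherwise $c$ is anticomplete to $A$, and by (M2) $N$ contains the component of $y$ in $H[\hat e]$. If $e$ is bent, this graph is connected, by (C3) and because a thick vertex is complete to $e^*$. So the claim holds. If $e$ is straight, $H[\hat e]$ consists of a path through $y$ and an isolated vertex $x_0\in e^*$. If $x$ has no neighbour in $M_K(T)$, then $\pi^{-1}(M_K(T))-x_0$ is a module containing $f^*$, so $x_0\notin N$. Conversely, if $x_0\notin N$, then $x_0$ is anticomplete to $N$ and $N+x_0$ is a module. Its image is a module of $K$ that contains $T$ and no neighbour of $x$. This proves the claim.

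By symmetry and Lemma~\ref{gallai}, $e^*$ and $f^*$ are linked if and only if $K$ is good. Deleting a vertex of one of the expanding chains leaves, by (C1), a module that contains one of $e^*,f^*$ and misses the other. Deleting any other non-terminal $v$ of $H$ leaves an expansion of $K-v$. The lemma follows. \qed

\medskip
A core is {\em reduced} if its pairs meet, or if neither pair has a non-terminal as its only splitter.

\begin{lemma}\label{reduced}
Every minimal link is an expansion of a reduced core.
\end{lemma}
\pf A triple is an expansion of itself, with both pairs plain. Write the given minimal link as an expansion of a marked triple $K$ with as few vertices as possible. By Lemma~\ref{transfer}, $K$ is a core.

Suppose that the pairs are disjoint and a non-terminal $y'$ is the only splitter of $e$. Then $y'$ is the only splitter of $\hat e$, and it extends the chain over $e^*$ (or starts one, if $e$ is plain). Identify the two vertices of $e$ to a vertex $x'$ not adjacent to $y'$, and replace $e$ by $\{x',y'\}$. Mark this pair straight with pivot $x'$ if the extended chain is a tail, and bent otherwise. The given triple is an expansion of this smaller marked triple, a contradiction. \qed

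\subsection{The six types}

A marked triple is {\em joined} if some component meets both pairs, each vertex of a plain pair lies in a component meeting the other pair, and no pivot is isolated. This is the definition of good with $C$ in place of $M$, so good triples are joined. In the following list the roles of $e$ and $f$ may be exchanged.

\begin{description}
\item[Type I.] $K$ is joined, but $K-v$ is not joined for any non-terminal $v$. No vertex is complete to $T$, and neither pair is a module. If one pair is plain, no module $Z\subsetneq T$ contains the other pair.
\end{description}

In the remaining types $e=\{a,b\}$ and $f=\{c,d\}$. Either $a=c$ and $T$ is independent, or the pairs are disjoint and $ac$ is the only edge in $T$. Put $R=\{a,c\}$. A {\em $b$-chain} is a chain over $R+d$, avoiding $b$, in which the last vertex and no other is adjacent to $b$. It is {\em free} if it contains no neighbour of $d$. It is {\em hanging} if it is a hook and $d$ is the only neighbour of its first vertex in $R+d$.

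\begin{description}
\item[Type II.] The pair $e$ is plain and the non-terminals form a $b$-chain. This chain is not free if $d$ is a pivot, and is neither free nor hanging if $f$ is plain.

\item[Type III.] The pair $e$ is plain. The non-terminals are a $b$-chain $U:u_1,\dots,u_t$ and one more vertex $w$, which is complete to $R+d$ and not adjacent to $b$. If $w$ has a non-neighbour in $U$ and $u_i$ is the first one, then for $j\ge i+2$ the vertex $u_j$ is adjacent to $w$ exactly when it is thick. Either $f$ is plain and $U$ is free or hanging, or $d$ is a pivot and $U$ is free.

\item[Type IV.] Neither pair is plain and $b$ is a pivot. The non-terminals form a hook over $T$ whose first vertex is not adjacent to $b$.

\item[Type V.] The pair $e$ is plain and $V(K)=T\cup\{x_1,\dots,x_t\}$, where $x_1,\dots,x_t$ is a hook over $R+d$, $x_1$ is not adjacent to $d$, and $x_t$ is adjacent to $b$. Either $b\in\{x_2,\dots,x_{t-2}\}$, or $b$ is off the hook and its neighbours among $x_1,\dots,x_{t-1}$ are one vertex or two consecutive vertices. Either $d$ is a pivot, or $f$ is plain and $x_1$ is not complete to $R+b$.

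\item[Type VI.] Both pairs are plain. The vertex set is the disjoint union of $R$, an induced path $Q_b$ from $b$ to $q_b\ne b$, an induced path $Q_d$ from $d$ to $q_d\ne d$, and a set $\{z_b,z_d\}$. The vertices $z_b,z_d$ may be equal, adjacent or non-adjacent. There are no edges between any two of $R,Q_b,Q_d$. All edges between $\{z_b,z_d\}$ and the rest of $K$ are present, except $z_bq_b$ and $z_dq_d$.
\end{description}

\begin{theorem}\label{links}
A triple is a minimal link if and only if it is an expansion of a marked triple of one of the types I--VI.
\end{theorem}

By Lemmas~\ref{transfer} and~\ref{reduced}, it suffices to show that all triples of these types are cores, and that every reduced core is among them. We deal with type I here, and complete the proof in Section~\ref{classification}.

\begin{lemma}\label{typeI}
Suppose that $K-v$ is not joined for any non-terminal $v$. Then $K$ is a core if and only if it is of type I.
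\end{lemma}
\pf No $K-v$ is good, so $K$ is a core if and only if it is good. Suppose $K$ is good. Then it is joined, and the conditions on modules hold because both pairs are reached. If a vertex $z$ were complete to $T$, then $K[T+z]$ would be joined, and so equal to $K$. Then $T$ would be a module and $K-z$ would be good, a contradiction.

Conversely, let $K$ be of type I, and suppose $M(S)\ne C(S)$ for some $S\in\{e,f,T\}$. By (M3), some vertex $z$ is complete to $M(S)$. For $v\in M(S)$, all neighbours of $v$ lie in the component of $K-v$ that contains $z$ and $M(S)-v$. If $v$ were a non-terminal, $K-v$ would therefore be joined. Hence $M(S)\subseteq T$, and the inclusion is proper because of $z$. In particular $M(T)=C(T)$, so each pivot has a neighbour in $M(T)$. If, say, $S=e$, then $f$ is not plain, and $M(e)\ne e$ meets $f$. So both pairs are reached in every case. \qed

\medskip
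The graphs of type I have a very restricted shape.

\begin{proposition}\label{shape}
In a marked triple of type I, every component contains a terminal and has at most four non-cut-vertices. All blocks of a non-trivial component are bridges, apart from at most two triangles or one block on four vertices. These graphs arise from finitely many graphs by subdividing bridges.
\end{proposition}
\pf Deleting a non-terminal $v$ that is not a cut-vertex separates no two terminals. So it isolates a pivot, and $v$ forms a component with that pivot. This gives the first statement. The vertex--block incidence tree of a non-trivial component has the non-cut-vertices as its leaves. Its nodes of degree above two are therefore at most two nodes of degree three, or one of degree four. The other statements follow. \qed

\section{Classification of the reduced cores}\label{classification}

Throughout this section $e=\{a,b\}$ and $f=\{c,d\}$.

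\subsection{Spines and routes}

Let $K$ be good. Let $S\supseteq f+a$ be a set to which $b$ is anticomplete, and such that $M(f)=S$ in $K[S]$. We choose a {\em route} $U:u_1,\dots,u_t$ from $S$ to $b$ as follows.
\begin{itemize}
\item If $e$ is plain, take a chain over $S$ ending in $b$, and remove $b$.
\item If $b$ is a pivot, take a chain over $S+b$ that ends in a neighbour of $b$ and contains no other neighbour of $b$. It is a single vertex or a hook.
\item Otherwise let $U$ be empty.
\end{itemize}
Routes exist by Lemma~\ref{chain}, and $e$ is reached in $K[S\cup U+b]$. In a non-empty route only $u_t$ is adjacent to $b$, and only $u_1$ can split a subset of $S$. In both of the first two cases, a route that is a hook is a hook over $S+b$.

A {\em spine} is an induced path $R$ from $a$ to $c$ such that $b$ and $d$ are distinct, non-adjacent and anticomplete to $R$. We allow $a=c$.

\begin{lemma}\label{spine}
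Every reduced core $K$ with $V(K)\ne T$ has a spine, for a suitable naming of the terminals.
\end{lemma}
\pf If the pairs meet, say $a=c$, then $b,d$ are non-adjacent because $T$ is not good. So $\{a\}$ is a spine. Now let the pairs be disjoint. If each has a splitter in the other, then the edges in $T$ are one edge, two disjoint edges or three edges. One edge is a spine, and in the other two cases $T$ is good.

We may thus assume that no vertex of $e$ splits $f$. Since $M(f)\ne f$ and $K$ is reduced, $f$ has at least two splitters. By Lemma~\ref{chain}, some chain over $f$ ends in $e$. Truncating it gives a chain $W:w_1,\dots,w_r$ of non-terminals such that a vertex of $e$ splits $f+w_i$ for $i=r$, but for no smaller $i$. Only $w_1$ splits $f$ in $T\cup W$, so {\em $T\cup W$ is not good}. We use the following observation twice.

\smallskip
$(*)$ {\em If $b$ is anticomplete to $f\cup W$ and $f\subseteq M(e)$ in $K[T\cup W]$, then $b\in M(f)$ in $K-W$.}
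\smallskip

Indeed, $w_1,\dots,w_r,a$ is then a chain over $f$. Take a route $U$ from $f\cup W+a$ to $b$. The set $T\cup W\cup U$ is good, so it is $V(K)$. The second splitter of $f$ must be $u_1$. By (C2), $U$ is a chain over $f$, and $b$ splits $f+u_t$. This proves $(*)$.

Suppose first that $a$ is complete and $b$ is anticomplete to $f$. Then $c$ and $d$ split $e$, and $a$ splits $f+b$. If $b$ is adjacent to $w_r$, then $T\cup W$ is good. Otherwise $K-W$ is good by $(*)$. Both are impossible.

So all edges between $e$ and $f$ are present, or none is. The situation is now symmetric: $e$ has at least two splitters, and there is a chain $W'$ over $e$ analogous to $W$. Suppose that the last vertex of $W$ does not split $e$, and the last vertex of $W'$ does not split $f$. Then both $a$ and $b$ split $f+w_r$, and similarly for $W'$, so $T\cup W\cup W'$ is good. But this set contains only one splitter of $e$, a contradiction. We may therefore assume that $w_r$ splits $e$. Name $a,b$ so that $w_1,\dots,w_r,a$ is a chain over $f$ and $b$ does not split $f\cup W$.

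Suppose $b$ is complete to $f\cup W$, and work in $K[T\cup W]$. Here $M(f)$ contains $a$ and then $b$. Descending from $a$ through non-neighbours by (C3), we see that $M(e)$ contains one vertex of $f$ and then the other. So $T\cup W$ is good, a contradiction. Hence $b$ is anticomplete to $f\cup W$, and $T$ is independent.

Suppose $W$ has a thick vertex, and let $w_j$ be the last one. The path $a,w_r,\dots,w_j$ extends to both $c$ and $d$. By (M2) with $s=b$, we have $f\subseteq M(e)$ in $K[T\cup W]-w_1$. By $(*)$, $b\in M(f)$ in $K-w_1$, and following the path backwards gives $a\in M(f)$. So $K-w_1$ is good, a contradiction. Thus $W$ is a tail. If $c$ denotes the neighbour of $w_1$ in $f$, then $a,w_r,\dots,w_1,c$ is a spine. \qed

\medskip
Let $R$ be a spine. By (M2), in every induced subgraph containing $T\cup R$ we have
\[M(e)=M(R+b)\qquad\mbox{and}\qquad M(f)=M(R+d).\]
If $K$ is a core, choose a route $U$ from $R+d$ to $b$ and, symmetrically, a route $U'$ from $R+b$ to $d$. Together with $T\cup R$ they form a good set, so
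\begin{equation}\label{cover}
V(K)=T\cup R\cup U\cup U'.
\end{equation}
We call a non-empty route $U$ {\em free} or {\em hanging} under the same conditions as for $b$-chains, and {\em sufficient} if it is neither. The same terms apply to $U'$, with $b$ and $d$ exchanged. A free route is a tail, since a thick vertex of $U$ is adjacent to $d$.

\begin{lemma}\label{sufficient}
Let $U$ be a non-empty route from $R+d$ to $b$, or a $b$-chain. Then $f\subseteq M(e)$ in $K[T\cup R\cup U]$ if and only if $U$ is neither free nor hanging.
\end{lemma}
\pf In this graph, $d$ is isolated if $U$ is free, and $R+b$ is a module if $U$ is hanging. Suppose $U$ is neither. It is enough to find a neighbour of $d$ in $M(R+b)$.

A thick vertex other than $u_t$ splits $R+b$ and is such a neighbour. If $U$ is a hook, then $u_1$ has a neighbour in $R$. So $U$ is a chain over $R+b$, and $u_t$ is such a neighbour. If $U$ is a tail, then $u_1$ is adjacent to $d$. For $t=1$, the vertex $u_1$ is not complete to $R$, because it splits $R+d$ or $R+d+b$; so it splits $R+b$. For $t\ge2$, the set $M(R+b)$ contains $u_t,\dots,u_2$ by (M2) with $s=a$, and $u_1$ splits $\{u_2,b\}$. \qed

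\begin{proposition}\label{arecores}
Every marked triple of one of the types II--VI is a core.
\end{proposition}
\pf In all these types $R$ is a spine, so $M(e)$ meets $f$ and $M(f)$ meets $e$.

{\em Type II.} The chain lies in $M(f)$, and hence so does $b$. The pair $f$ is reached by the condition on the chain and Lemma~\ref{sufficient}. Deleting a vertex of the chain leaves, by (C1), a module containing $R+d$ but not $b$.

{\em Type III.} Again $b\in M(f)$. Since $w$ splits $R+b$, we have $w,d\in M(e)$. In $K-w$ the pair $f$ is not reached, by Lemma~\ref{sufficient} or because $d$ is isolated. Put $Z=(R+d)\cup\{u_1,\dots,u_{k-1}\}$. In $K-u_k$, the set $Z$ is a module if $w$ is complete to it, and $Z+w$ is a module otherwise. Neither contains $b$.

{\em Type IV.} The last vertex of the hook lies in $M(T)$ and is complete to $T$, so $K$ is good. After a vertex of the hook is deleted, $M(T)$ contains no neighbour of $b$, by (C1).

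{\em Type V.} The set $M(f)$ contains the hook and $b$. So $K$ is good if $d$ is a pivot. The graph $L=K-\{d,x_t\}$ is connected. If $f$ is plain, no vertex of $L$ is complete to $R+b$. Then $M(e)$ contains $L$ by (M3) and (M1), and hence $x_t$ and $d$.

Deleting $x_t$ isolates $d$. For a non-terminal $x_i$ with $i<t$, let $Z$ be the component of $L-x_i$ containing $R$. Then $x_{t-1}\notin Z$, so $Z+d$ is a module of $K-x_i$. If $b\notin Z$, then $e$ is not reached. If $b\in Z$, then $d$ has no neighbour in $M(T)$, and $f$ is not reached.

{\em Type VI.} The set $M(f)$ contains $Q_d$ by (M2) with $s=a$, and then $z_d$ and $b$. By symmetry $K$ is good. In $K-z_d$ the set $R\cup Q_d$ is a module. For $v\in Q_d-d$, the union of $R$ and the part of $Q_d$ before $v$ is a module of $K-v$. These modules contain $f$ but not $b$. The other deletions are symmetric. \qed

\subsection{Long spines}

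\begin{proposition}\label{long}
A reduced core with a spine on at least three vertices is of type I.
\end{proposition}
\pf Here $T$ is independent, and each pair has exactly one splitter on $R$. Since $K$ is reduced, (\ref{cover}) shows that each pair has a splitter in $U\cup U'$. Also $T\cup U\cup U'$ is not good, as it misses the interior of $R$.

We show that, for every non-terminal $v$, no vertex of $K-v$ is complete to $M_{K-v}(e)$ or to $M_{K-v}(f)$. Then (M3) gives $M(S)=C(S)$ in $K-v$ for $S=e$ and $S=f$, and hence for $S=T$. So $K-v$, which is not good, is not joined, and Lemma~\ref{typeI} applies.

Suppose first that one of the routes, say $U$, is sufficient. Then $V(K)=T\cup R\cup U$ by Lemma~\ref{sufficient}. So $u_1$ splits $f$, and some vertex of $U$ splits $e$. Assume that $U$ has a thick vertex, and work in $K[T\cup U]$. By (C2), $M(f)$ contains $U$, and hence $a$ and $b$. The set $M(e)$ also contains a thick vertex. Indeed, a thick vertex other than $u_t$ splits $e$; and if $U$ is a hook, the splitter of $e$ must be $u_1$, so $U$ is a chain over $e$. Thus $c,d\in M(e)$ and $T\cup U$ is good, a contradiction.

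So $U$ is a tail. Its only vertex with a neighbour in $f$ is $u_1$, which splits $f$. A vertex complete to $e$ would be both first and last in $U$, leaving no splitter of $e$ in $U$. Hence no vertex is complete to $e$ or to $f$, as required.

Now suppose that each route is empty, free or hanging. Assume $U$ is hanging. Then $e\subseteq M(f)$ in $K[T\cup U]$. No vertex of $U$ splits $e$, so some vertex of $U'$ does. If $U'$ is hanging, then $T\cup U\cup U'$ is good by symmetry. If $U'$ is free, its first vertex is adjacent to $a$. In $K[T\cup U\cup U']$, the set $M(e)$ then contains the walk $a,U',d,u_1,\dots,u_{t-1}$ by (M2) with $s=b$, and hence $u_t$ and $c$. Again $T\cup U\cup U'$ is good. Therefore each route is empty or free.

Finally, suppose that $z$ is complete to $M_{K-v}(e)$ in $K-v$. As $z$ is adjacent to $b$ and to $a$, we have $U=\{z\}$. In particular $z$ is not adjacent to $d$, and the first vertex of $U'$ splits $e$. So $a,U',d$ is a path with no neighbour of $b$. Since $d\notin M_{K-v}(e)$, (M2) forces $v\in U'$. Then $R\subseteq M_{K-v}(e)$, so $z$ is adjacent to $c$. In $K[T\cup U\cup U']$ we now have $d,z,c\in M(e)$ and $z,a,b\in M(f)$, a contradiction. The argument for $f$ is symmetric. \qed

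\subsection{Short spines}

\begin{proposition}\label{short}
A core with a spine on at most two vertices is of one of the types I--VI.
\end{proposition}
\pf Now $R=\{a,c\}$ and $V(K)=T\cup U\cup U'$.

Suppose neither pair is plain. If one of the routes is a hook, it forms a good set with $T$, and $K$ is of type IV. Otherwise every non-terminal splits $T$. Then $K-v$ can fail to be good only by having an isolated pivot, so $K$ is of type I by Lemma~\ref{typeI}.

We may therefore assume that $e$ is plain, so that $U$ is a $b$-chain. If $T\cup U$ is good, or if $f$ is plain and $T\cup U'$ is good, then $K$ is of type II by Lemma~\ref{sufficient}. Otherwise one of the following holds:
\begin{itemize}
\item $f$ is plain, and each of $U,U'$ is free or hanging;
\item $d$ is a pivot, $U$ is free, and $U'$ is a single vertex or a hook.
\end{itemize}
In the second situation, a route $U'$ with one vertex is free. If it were not, it would be sufficient, so $V(K)=T\cup U'$ and $U=U'$, although $U$ has no neighbour of $d$. Thus $U'$ is always free or a hook. Up to the symmetry available when $f$ is plain, there are four cases.

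\medskip
{\em Case 1: $U'$ is free and has a vertex $w$ complete to $R+d$.}
Then $w$ is both first and last in $U'$, so $U'=\{w\}$. Also $w\notin U$, as $U$ is free or hanging. Suppose that $u_i$ is the first non-neighbour of $w$ in $U$, and that some $u_j$ with $j\ge i+2$ splits $R+d+w$. In $K-u_{i+1}$, the set $M(f)$ then contains in turn $u_1,\dots,u_i,w,u_j,\dots,u_t,b$, while $M(e)$ contains $w$ and $d$. This is impossible in a core, so $K$ is of type III.

From now on we exclude Case 1 and, when $f$ is plain, its mirror image.

\medskip
{\em Case 2: both routes are free.}
No vertex is complete to $R+d$ and, if $f$ is plain, none is complete to $R+b$. By (M3), in each $K-v$ we have $M(f)=C(f)$ and $M(T)=C(T)$, and also $M(e)=C(e)$ if $f$ is plain. Since $M(e)$ always meets $f$, a joined $K-v$ would be good. So $K$ is of type I by Lemma~\ref{typeI}.

\medskip
{\em Case 3: $U$ is free and $U'$ is a hook.}
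The last vertex $z$ of $U'$ is complete to $T$ and is the only neighbour of $d$. The graph $L=K-\{d,z\}$ is connected, because $U$ joins $R$ to $b$ and the path $U'-z$ is attached to $R+b$. It contains a non-neighbour of $z$. If $f$ is plain, then no vertex of $L$ is complete to $R+b$, since $U'$ is hanging and the mirror image of Case 1 is excluded.

Any set consisting of $T+z$ and a path in $L$ from $R$ to a non-neighbour of $z$ is good. Indeed, within this set $M(f)$ contains the path by (M2), and then $z$ and $b$. If $f$ is plain, $M(e)$ contains the path as well, by (M3) applied without $d$ and $z$. It then contains $z$ and $d$.

Take a shortest such path, let $x_1,\dots,x_{t-1}$ be its vertices outside $R$, and put $x_t=z$. This is a hook over $R+d$, and $V(K)=T\cup\{x_1,\dots,x_t\}$. If $b$ is on the hook, it is neither $x_1$ nor $x_{t-1}$, being anticomplete to $R$ and adjacent to $z$. If not, $b$ has a neighbour among $x_1,\dots,x_{t-1}$, as $L$ is connected. It has no neighbours $x_i,x_j$ with $i+2\le j<t$, since $K-x_{i+1}$ would then be good. So $K$ is of type V.

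\medskip
{\em Case 4: both routes are hanging.}
Then $f$ is plain. Let $z_d$ and $z_b$ be the last vertices of $U$ and $U'$. Put $Q_d=(U-z_d)+d$ and $Q_b=(U'-z_b)+b$. These are induced paths with no edges to $R$, so they avoid $z_b$ and $z_d$. If they meet or are joined by an edge, then $R\cup Q_b\cup Q_d$ is good by (M2) with $s=a$, which is impossible.

Suppose $z_b\ne z_d$ and $z_d$ has a non-neighbour in $Q_b$. In $K-z_b$, the set $M(e)$ contains $Q_b$, $z_d$ and $d$, and $e$ is reached through $U$. This is a contradiction. So if $z_b\ne z_d$, then $z_d$ is complete to $Q_b$, and likewise $z_b$ is complete to $Q_d$. Hence $K$ is of type VI. \qed

\medskip
A core with $V(K)=T$ is of type I by Lemma~\ref{typeI}. Every other reduced core is of one of the six types by Lemma~\ref{spine} and Propositions~\ref{long} and~\ref{short}. Conversely, all six types are cores by Lemma~\ref{typeI} and Proposition~\ref{arecores}. This proves Theorem~\ref{links}.

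\section{Obstructions with more than two arcs}

Only the transitive case remains. We use Gallai's decomposition theorem \cite{gallai} in the following form: if a graph on at least two vertices and its complement are both connected, then its maximal proper modules partition its vertex set. The argument follows the treatment of transitive completions in \cite{fkt,kkkw,mrs}.

\begin{theorem}\label{transitive}
The obstructions for transitive oriented graphs are the rings and the obstructions for quasi-transitive oriented graphs.
\end{theorem}
\pf We use two facts. First, a quasi-transitive orientation of $G$ directs all edges between two components of $\overline G$ the same way, as one sees by sliding within the components. Second, given a partition into modules, transitive orientations of the quotient and of the parts combine to a transitive orientation.

By the first fact, every quasi-transitive completion of a ring has a directed cycle, so it is not transitive. If we delete a vertex of a ring or forget a direction, the complement is still a union of paths, and the arcs define an acyclic digraph on its components. Extend this digraph to a linear order, and orient the complement of each path in the order of the path. The result is a transitive completion. So rings are obstructions.

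Let $X$ be an obstruction for transitive oriented graphs. If it has no quasi-transitive completion, it is also an obstruction for that class. Suppose it has a quasi-transitive completion $D$. Then $G$ is a connected comparability graph. Partition its vertices into the components of $\overline G$ if $\overline G$ is disconnected, and into the maximal proper modules otherwise. Each part has a transitive completion. By the second fact, no transitive orientation of the quotient agrees with all arcs of $X$ between parts.

If $\overline G$ is connected, every edge $e$ of $G$ between two parts has $M(e)=V(G)$. All these edges are linked by Lemma~\ref{gallai}. Take a transitive orientation of the quotient and extend it to one of $G$. On the edges between parts, $D$ agrees with this orientation or with its reverse, a contradiction.

So $\overline G$ is disconnected, and the arcs of $X$ define a directed cycle on some of its components. By the first fact, the cycle has length at least three. Keep one arc for each step of the cycle and, in each of its components, a shortest path from the head of the entering arc to the tail of the leaving arc. This is a ring contained in $X$, so it equals $X$.

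Finally, an obstruction for quasi-transitive oriented graphs contains an obstruction $X'$ for transitive ones. By Proposition~\ref{twoarcs}, $X'$ has at most two arcs and is not a ring. So $X'$ has no quasi-transitive completion, and the two obstructions coincide. \qed

\section{Conclusion}\label{conclusion}

Parts (a) and (b) of Theorem~\ref{main} follow from Propositions~\ref{noarc} and~\ref{twoarcs} and Theorem~\ref{links}, together with the theorems of Skrien and Ghouila-Houri. Part (c) is Theorem~\ref{transitive}. The classification also gives the order of growth of the two new lists.

\begin{corollary}
For quasi-transitive oriented graphs, and for transitive oriented graphs, the number of non-isomorphic obstructions with $n$ vertices and at least one arc is $\Theta(n2^n)$.
\end{corollary}
\pf A pair can be expanded so as to add $m$ vertices in at most $2^m$ ways. There are $O(2^k)$ marked triples of type II on $k$ vertices, and each has at most one pair to expand. The other types have at most $p(k)$ members on $k$ vertices for a polynomial $p$, by their definitions and Proposition~\ref{shape}. So the number of minimal links on $n$ vertices is at most
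\[\sum_{k\le n}\bigl(O(2^k)+p(k)(n-k+1)\bigr)2^{n-k}=O(n2^n).\]
There are at most $2^n$ rings on $n$ vertices, which completes the upper bound.

For the lower bound, let $H$ consist of a pair $e$ and a chain $u_1,\dots,u_t$ over $e$, where $t=n-2$ and $u_t$ is thin. Let $f=\{u_j,u_t\}$, where $2\le j\le t-2$ and $u_j$ is thick. Both vertices of $e$ split $f$. So $(H,e,f)$ is a minimal link by Lemma~\ref{gallai} and (C1). The chain can be recovered from $H$ and $e$, so we obtain $(n-5)2^{n-5}$ non-isomorphic triples.

In $\overline H$, each vertex in turn is adjacent, among the earlier ones, only to its predecessor or to all but its predecessor. Suppose the earlier vertices are transitively oriented and the predecessor is a sink; the case of a source is dual. Make the new vertex a source in the first case and a sink in the second. This preserves transitivity, so $\overline H$ is a comparability graph. Each triple therefore gives an obstruction for both classes, and each obstruction comes from at most two triples. \qed

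\medskip
We now compare part (a) with the list in \cite{hh}, using the figure numbers of the arXiv version. The graph $Y$ of Proposition~\ref{noarc} is not on that list. Neither are the following obstructions.

For $k\ge2$, let $H_k$ consist of a 4-cycle $a\,c\,b\,p_1$, a leaf $y$ at $b$, and a pendant path $p_1\dots p_k$. Put $e=\{a,b\}$ and $f=\{c,p_k\}$. These pairs are linked by
\[\{a,b\},\ \{a,y\},\ \{p_1,y\},\ \dots,\ \{p_k,y\},\ \{p_k,b\},\ \{p_k,c\}.\]
Deleting $y$ makes $e$ a module, and deleting $p_i$ with $i<k$ separates $p_k$ from $e$. So $(H_k,e,f)$ is a minimal link.

Orienting $\overline{H_k}$ along the order $y,b,c,a,p_1,\dots,p_k$ gives a transitive orientation. Now reverse the edges between the two colour classes of the bipartite graph $H_k$. This reverses exactly one edge of each slide, and so yields a local tournament. Hence $\overline{H_k}$, with opposing arcs on $e$ and $f$, is an obstruction. For $k=2$ it is the square of the path $v_1\dots v_6$ with arcs $(v_1,v_2)$ and $(v_5,v_3)$, up to reversal.

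Since $\overline{H_k}$ has no cut-vertex and the only cycle of $H_k$ is a 4-cycle, these obstructions would belong in \cite[Figure 11]{hh}. There, however, an arc joins opposite vertices of the 4-cycle only in item (x), whose two arcs share a vertex. In the other direction, \cite[Figure 14(iv)]{hh} is not minimal, since deleting $v_3$ leaves a member of \cite[Figure 8(ii)]{hh}.

Theorem~\ref{main} leaves the condition on the underlying graph to the theorems of Tucker and Gallai. It would be interesting to read this condition directly from the core and its two chains. One may also ask whether an obstruction can be extracted in linear time from any partially oriented graph that has no completion.

\end{document}
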